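\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hp}{\mathsf{p}}
\newcommand{\hs}{\mathsf{H}}
\newcommand{\hk}{\mathsf{K}}
\DeclareMathOperator{\hilb}{Hilb}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of Staal's classification of
  the Hilbert schemes of projective space with a single Borel-fixed
  point.  The monomials outside a Borel-fixed ideal form a tree, and we
  cut one cone from this tree for each binomial coefficient in the
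  Hilbert polynomial.  If nothing is left over, then the ideal is
  lexicographic.  Otherwise, the last binomial coefficient is constant.
  The argument is the same in every characteristic.
\end{abstract}

\title{A Short Classification of Hilbert Schemes with One Borel-fixed Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Every nonempty Hilbert scheme $\hilb^{\hp}(\PP^n)$ over a field $\kk$
has a distinguished Borel-fixed point, defined by the lexicographic
ideal.  Reeves and Stillman showed that this point is nonsingular
\cite{RS}.  When there is no other Borel-fixed point over
$\overline{\kk}$, the whole Hilbert scheme is therefore nonsingular
and irreducible.  Staal determined exactly when this happens and
deduced that, for a natural probability distribution, more than half
of all Hilbert schemes are nonsingular and irreducible \cite{St1}.  We
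show that his classification follows from one direct count of
monomials.

By work of Macaulay and Gotzmann \cite{Mac, Go1}, the Hilbert
polynomials of nonempty projective schemes are the polynomials
\begin{equation}
  \label{eq:p}
  \hp(t) = \sum_{j=1}^r \binom{t+b_j-j+1}{b_j},
  \qquad b_1 \ge b_2 \ge \dotsb \ge b_r \ge 0, \quad r \ge 1.
\end{equation}
Fix such a polynomial and a codimension $c \ge 1$, and set $n = c+b_1$
and $S = \kk[x_0, x_1, \dotsc, x_n]$.  Let $L \subset S$ be the
saturated lexicographic ideal with Hilbert polynomial $\hp$.  The
result we prove is \cite[Theorem~1.1]{St1}.

\begin{theorem}[Staal]
  \label{thm:main}
  The ring $S$ has no saturated strongly stable ideal with Hilbert
  polynomial $\hp$ other than $L$ if and only if at least one of these
  conditions is satisfied:
  \begin{enumerate}
  \item $b_r > 0$;
  \item $c \ge 2$ and $r \le 2$;
  \item $c = 1$ and $b_1 = b_r$;
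  \item $c = 1$ and $r-s \le 2$, where $b_1 = \dotsb = b_s > b_{s+1}$.
  \end{enumerate}
  If $\kk$ is infinite, then the same equivalence holds with
  ``Borel-fixed'' in place of ``strongly stable.''
\end{theorem}

The last assertion is stated for algebraically closed fields in
\cite{St1} and extended to infinite fields in \cite{St2}.  Staal's
proof follows the degrees of $K$-polynomials through Reeves' algorithm
for generating strongly stable ideals \cite{Re} and compares Hilbert
functions using Macaulay's theorem.  It handles (ii)--(iv) case by
case, and it treats positive characteristic separately, using Pardue's
criterion \cite{Pa} and Gotzmann's regularity and structure theorems
\cite{Go1, Go2}.  Skjelnes and Smith later described these Hilbert
schemes as spaces of residual flags \cite[Theorem~3.2]{SS}.  The
classification also underlies work on Hilbert schemes with two
Borel-fixed points \cite{Ra, St2} and on Quot schemes \cite{SSS}.

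Our proof uses none of these results.  It treats all four conditions
and all characteristics together, by removing $r$ cones of monomials
from the complement of the ideal and inspecting the remainder.  Staal's
main technical result \cite[Theorem~1.3]{St1} is no longer needed, but
it can be read off afterwards, and for all Borel-fixed ideals.

\begin{theorem}
  \label{thm:K}
  Let $I \ne L$ be a saturated ideal of $S$ with Hilbert polynomial
  $\hp$.  If $I$ is strongly stable, or if $\kk$ is infinite and $I$ is
  Borel-fixed, then $\deg \hk_I < \deg \hk_L$.
\end{theorem}

The method has several antecedents.  Decompositions with one cone
starting in each degree are the exact cone decompositions of Dub\'e
\cite{Du}; see \cite{Na} for a recent treatment.  Maclagan and Smith
related \eqref{eq:p} to Stanley filtrations in their proof of
Gotzmann's regularity theorem \cite[Section~5]{MS}, and
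\cite[Remark~5.4]{St1} records Maclagan's suggestion that Stanley
decompositions might give another approach to case (i).  A numerical
relative of our argument is \cite[Lemma~2.1]{SSS}, which splits
binomial coefficients to show that a sum of two nonzero Hilbert
polynomials has $b_r = 0$.  Our contribution is to build an exact
decomposition inside the tree of standard monomials, where the
remainder is simple enough to give the classification
(Proposition~\ref{prop:unique}).

Section~\ref{sec:ideals} proves the elementary facts about ideals that
we need, and Section~\ref{sec:tree} constructs the decomposition.  Both
theorems are proved in Section~\ref{sec:class}.

\subsection*{Conventions}

The Hilbert polynomial and the Hilbert series $\hs_I$ of a homogeneous
ideal $I$ are those of $S/I$, and $\hk_I = (1-T)^{n+1} \hs_I$ is the
$K$-polynomial.  A monomial outside a monomial ideal is called
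\emph{\bfseries standard}.  For a monomial $m$, let $\max m$ be the
largest index of a variable dividing $m$, with $\max 1 = 0$.  We set
\[
  c_j = n-b_j, \qquad \text{so that} \qquad
  1 \le c = c_1 \le c_2 \le \dotsb \le c_r \le n.
\]
Let $M_e$ be the set of monomials in $x_e, \dotsc, x_n$, including $1$.
A set of the form $m M_e$ is a \emph{\bfseries cone}.  If
$\deg m = j-1$, then the number of monomials of degree $t \ge j-1$ in
$m M_{c_j}$ is the $j$th summand of \eqref{eq:p}.

\section{Lexicographic and Borel-fixed Ideals}
\label{sec:ideals}

This section contains two well-known lemmas, with proofs.

A monomial ideal is \emph{\bfseries strongly stable} if its monomials
remain in the ideal when one factor $x_j$ is replaced by $x_i$ with
$i<j$.  An ideal is \emph{\bfseries Borel-fixed} if it is preserved by
every invertible linear substitution
$x_j \mapsto \sum_{i \le j} \gamma_{ij} x_i$.  Expanding products shows
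that strongly stable ideals are Borel-fixed.

The \emph{\bfseries lexicographic order} is defined by
$x^\alpha \succ x^\beta$ if the first nonzero entry of $\alpha-\beta$
is positive; the degrees need not agree.  Spell each monomial as a word
in the variables with weakly increasing indices.  Then $w \prec u$
means that either $w$ is a proper prefix of $u$, or $w$ has the larger
index at the first position where the two words differ.  An ideal is
\emph{\bfseries lexicographic} if each of its graded pieces is spanned
by the largest monomials of that degree.  Two saturated lexicographic
ideals with the same Hilbert polynomial agree in large degrees, so they
are equal.  Define
\[
  u_0 = 1, \qquad
  u_j = x_{c_1-1} x_{c_2-1} \dotsb x_{c_j-1} \quad (1 \le j \le r).
\]

\begin{lemma}
  \label{lem:lex}
  The ideal $L$ is spanned by the monomials $w \succeq u_r$.  It is
  strongly stable, and its standard monomials form the disjoint union
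  $\bigsqcup_{j=1}^r u_{j-1} M_{c_j}$.
\end{lemma}

\begin{proof}
  A monomial increases when we multiply it by a variable or lower the
  index of a factor.  Hence the given span is a strongly stable
  lexicographic ideal.  We have $w \prec u_r$ exactly when, for some
  $1 \le j \le r$, the word $w$ begins with $u_{j-1}$ and all its
  remaining letters have index at least $c_j$.  This $j$ is unique,
  because $u_{j-1}$ is the longest common prefix of $w$ and $u_r$.  So
  the standard monomials are as claimed, and the Hilbert polynomial is
  $\hp$.  Each cone is closed under multiplication by $x_n$, so the
  ideal is saturated.
\end{proof}

\begin{lemma}
  \label{lem:borel}
  Let $I \subset S$ be saturated.  Suppose that $I$ is strongly stable,
  or that $\kk$ is infinite and $I$ is Borel-fixed.  Then $I$ is a
  monomial ideal, and every monomial $m$ satisfies the following.
  \begin{enumerate}
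  \item If $m$ is standard, then so is $m x_n$.
  \item If $\max m \le e$ and $m x_e^a$ is standard, then so is $mw$,
    for every $w \in M_e$ of degree $a$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We claim that, for $i<j$, the substitution $x_j \mapsto x_i$ maps $I$
  into itself.  This is clear if $I$ is strongly stable.  In the other
  case, $I$ is monomial because it is fixed by the diagonal matrices
  over an infinite field.  If a monomial $v x_j^a$ with $x_j \nmid v$
  lies in $I$, then so does $v(x_i+x_j)^a$, and hence so does its term
  $v x_i^a$.  This proves the claim.

  For (i), write $m x_n = v x_n^a$ with $x_n \nmid v$.  If this monomial
  lies in $I$, then $v x_i^a \in I$ for all $i$, so saturation gives
  $v \in I$ and $m \in I$.  For (ii), if $mw \in I$, then substituting
  $x_e$ for each of $x_{e+1}, \dotsc, x_n$ gives $m x_e^a \in I$.
\end{proof}

\section{Pruning the Tree of Monomials}
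\label{sec:tree}

Fix an ideal $I$ as in Lemma~\ref{lem:borel} with Hilbert polynomial
$\hp$.  In this section we find, among its standard monomials, one cone
for each summand of \eqref{eq:p}.

The monomials of $S$ form a tree with root $1$, in which the parent of
a word is obtained by deleting its last letter.  Thus the
\emph{\bfseries children} of $m$ are the monomials $m x_i$ with
$\max m \le i \le n$, and the \emph{\bfseries descendants} of $m$,
including $m$ itself, form the cone $m M_{\max m}$.  The parent of a
standard monomial is standard.  For a set $F$ of standard monomials of
one degree, let $D(F)$ be the set of all standard descendants of
members of $F$.

\begin{lemma}
  \label{lem:cone}
  Suppose that the number of monomials of degree $t \gg 0$ in $D(F)$ is
  a nonzero polynomial in $t$ of degree $b$.  Then some $m \in F$
  satisfies $\max m \le n-b$ and $m M_{n-b} \cap I = \varnothing$.
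\end{lemma}

\begin{proof}
  Let $e$ be the least index for which some $m \in F$ satisfies
  $\max m \le e$ and $m M_e \cap I = \varnothing$; the index $n$
  qualifies by Lemma~\ref{lem:borel}(i).  Since $m M_e \subseteq D(F)$,
  we have $b \ge n-e$.  If $m' \in F$ and $\max m' \le i < e$, then
  $m' M_i$ meets $I$, so Lemma~\ref{lem:borel}(ii) gives
  $m' x_i^a \in I$ for some $a$.  The exponents of
  $x_0, \dotsc, x_{e-1}$ are therefore bounded on $D(F)$.  Hence $D(F)$
  has $O(t^{n-e})$ monomials of degree $t$, and $b = n-e$.
\end{proof}

For $0 \le j \le r$, let $\hp_j$ be the sum of the last $r-j$ terms of
\eqref{eq:p}.  We construct sets $F_0, F_1, \dotsc, F_r$, with $F_j$
consisting of standard monomials of degree $j$, such that
\begin{equation}
  \label{eq:count}
  D(F_j) \text{ has exactly } \hp_j(t) \text{ monomials of degree } t,
  \text{ for } t \gg 0.
\end{equation}
Start with $F_0 = \{1\}$.  Suppose that $1 \le j \le r$ and that
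$F_{j-1}$ has been constructed.  As $\deg \hp_{j-1} = b_j$,
Lemma~\ref{lem:cone} provides $m_j \in F_{j-1}$ with
$\max m_j \le c_j$ and $m_j M_{c_j} \cap I = \varnothing$.  Set
\[
  F_j = \{ \text{standard children of members of } F_{j-1} \}
  \setminus \{ m_j x_{c_j}, m_j x_{c_j+1}, \dotsc, m_j x_n \}.
\]
The descendants of the discarded children make up
$m_j M_{c_j} \setminus \{m_j\}$, so
\begin{equation}
  \label{eq:step}
  D(F_{j-1}) = m_j M_{c_j} \; \sqcup \;
  \bigl( F_{j-1} \setminus \{m_j\} \bigr) \; \sqcup \; D(F_j).
\end{equation}
Counting monomials of large degree gives \eqref{eq:count} for $F_j$,
which completes the construction.

By Lemma~\ref{lem:borel}(i), a standard monomial has standard
descendants in every higher degree.  Since $\hp_r = 0$, it follows that
$F_r = \varnothing$.  Iterating \eqref{eq:step} now yields
\begin{equation}
  \label{eq:decomp}
  \{ \text{standard monomials of } I \} =
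  \bigsqcup_{j=1}^r m_j M_{c_j} \; \sqcup \;
  \bigsqcup_{j=1}^r \bigl( F_{j-1} \setminus \{m_j\} \bigr).
\end{equation}

\begin{example}
  Let $n=3$ and $\hp = 3t+1$, so that $(b_1,b_2,b_3,b_4) = (1,1,1,0)$
  and $(c_1,c_2,c_3,c_4) = (2,2,2,3)$.  Here are the sets $F_j$ for the
  lexicographic ideal and for one other ideal, with the chosen
  monomials underlined.
  \[
    \renewcommand{\arraystretch}{1.5}
    \begin{array}{c|ccccc}
      I & F_0 & F_1 & F_2 & F_3 & F_4 \\ \hline
      \langle x_0, x_1^4, x_1^3 x_2 \rangle & \{\underline{1}\} &
      \{\underline{x_1}\} & \{\underline{x_1^2}\} &
      \{\underline{x_1^3}\} & \varnothing \\
      \langle x_0^2, x_0 x_1, x_1^2 \rangle & \{\underline{1}\} &
      \{\underline{x_0}, x_1\} & \{\underline{x_1 x_2}, x_1 x_3\} &
      \{\underline{x_1 x_3^2}\} & \varnothing
    \end{array}
  \]
\end{example}

\section{The Classification}
\label{sec:class}

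We now read off the main results.  Consider the condition
\begin{equation}
  b_r = 0, \qquad r \ge 3, \qquad c_{r-2} \ge 2.
  \tag{$\star$} \label{star}
\end{equation}
It holds exactly when conditions (i)--(iv) of Theorem~\ref{thm:main}
all fail.  Indeed, if $c \ge 2$, then every $c_j$ is at least $2$, and
\eqref{star} says that $b_r = 0$ and $r \ge 3$.  If $c = 1$, then
$c_j \ge 2$ means $b_j < b_1$, and \eqref{star} says that $b_r = 0$ and
at least three of the $b_j$ are smaller than $b_1$.

\begin{proposition}
  \label{prop:unique}
  Let $I$ and $F_0, \dotsc, F_r$ be as in Section~\ref{sec:tree}.  If
  $I \ne L$, then \eqref{star} holds and $r-2$ is the largest index $j$
  with $|F_j| \ge 2$.
\end{proposition}

\begin{proof}
  Suppose that $F_{j-1} = \{m_j\}$ for all $1 \le j \le r$.  For $j<r$,
  we then have $m_{j+1} = m_j x_i$ with $\max m_j \le i \le c_j-1$.  By
  Lemma~\ref{lem:borel}(ii), the child $m_j x_{c_j-1}$ is also
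  standard, so it lies in $F_j$ and equals $m_{j+1}$.  Thus
  $m_j = u_{j-1}$ for all $j$.  Comparing \eqref{eq:decomp} with
  Lemma~\ref{lem:lex} gives $I = L$, contrary to our hypothesis.

  Hence there is a largest index $j$ with $|F_j| \ge 2$, and
  $1 \le j < r$.  Choose $m \in F_j$ different from $m_{j+1}$.  Its child
  $m x_n$ is standard by Lemma~\ref{lem:borel}(i) and is not discarded,
  so the maximality of $j$ forces $F_{j+1} = \{m x_n\}$.  The only
  descendants of $m x_n$ are the monomials $m x_n^a$ with $a \ge 1$.
  Therefore \eqref{eq:count} gives $\hp_{j+1} = 1$, which means that
  $r = j+2 \ge 3$ and $b_r = 0$.

  Finally, if $c_j = 1$, then $c_1 = \dotsb = c_j = 1$.  In that case the
  construction gives $F_i \subseteq \{x_0^i\}$ for $i = 0, 1, \dotsc, j$
  in turn, contradicting $|F_j| \ge 2$.  So $c_{r-2} = c_j \ge 2$.
\end{proof}

For the converse, we use an expansion of a lexicographic ideal, as
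Staal does; similar explicit ideals appear in \cite{Ra}.

\begin{proposition}
  \label{prop:second}
  If \eqref{star} holds, then $S$ has a saturated strongly stable ideal
  $I \ne L$ with Hilbert polynomial $\hp$.
\end{proposition}

\begin{proof}
  Let $J$ be the strongly stable ideal of $R = \kk[x_0, \dotsc, x_{n-1}]$
  spanned by the monomials $w \in R$ with $w \succeq u_{r-1}$.  As
  $x_n \nmid u_{r-1}$, the ideal $JS$ is the one that
  Lemma~\ref{lem:lex} attaches to $(b_1, \dotsc, b_{r-1})$.  Its Hilbert
  polynomial is $\hp-1$, because $b_r = 0$.

  Let $k$ be the least index with $c_k \ge 2$.  Since $k \le r-2$, the
  word $u_k = x_0^{k-1} x_{c_k-1}$ is a proper prefix of $u_{r-1}$.  The
  monomials of degree at most $k$ in $J$ are thus the $x_0^{k-1} x_i$
  with $i \le c_k-2$.  So $g = x_0^{k-1} x_{c_k-2}$ is the smallest
  monomial of $J$, when monomials are ordered first by degree and then
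  by $\succ$.  Multiplying by a variable and lowering the index of a
  factor both increase a monomial in this order.  Hence the monomials
  of $J$ other than $g$ span a strongly stable ideal $J' \subset R$.

  The ideal $I = J'S$ is strongly stable, and it is saturated because
  $x_n$ is a nonzerodivisor on $S/I$.  The monomials of $JS$ outside $I$
  are the $g x_n^a$ with $a \ge 0$, so $I$ has Hilbert polynomial $\hp$.
  As $g \succ u_r$, the monomial $g$ lies in $L$ but not in $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The ideal $L$ is strongly stable, hence Borel-fixed.  If one of
  (i)--(iv) holds, then \eqref{star} fails, and
  Proposition~\ref{prop:unique} gives both uniqueness statements.  If
  none holds, then Proposition~\ref{prop:second} gives a second
  saturated ideal with Hilbert polynomial $\hp$ that is strongly stable,
  hence Borel-fixed.
\end{proof}

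\begin{proof}[Proof of Theorem~\ref{thm:K}]
  Lemma~\ref{lem:lex} and \eqref{eq:decomp} give
  \[
    \hs_L = \sum_{j=1}^r \frac{T^{j-1}}{(1-T)^{b_j+1}}, \qquad
    \hs_I = \hs_L + \sum_{j=0}^{r-1} \bigl( |F_j|-1 \bigr) T^j.
  \]
  By Proposition~\ref{prop:unique}, we have $b_r = 0$, $|F_{r-1}| = 1$,
  and $|F_{r-2}| \ge 2$.  Multiplication by $x_n$ embeds
  $F_{r-2} \setminus \{m_{r-1}\}$ in $F_{r-1}$, so $|F_{r-2}| = 2$.  As
  rational functions, the summands of $\hs_L$ have degree at most $r-3$,
  except for the last one, $T^{r-1}/(1-T)$, which has degree $r-2$.  In
  $\hs_I$ this summand combines with $T^{r-2}$ to give $T^{r-2}/(1-T)$.
  Thus $\deg \hs_I \le r-3 < \deg \hs_L$, and multiplying by
  $(1-T)^{n+1}$ finishes the proof.
\end{proof}

\end{document}
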